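\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\Sm}{{\mathcal S}m}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\emb}[1]{\{#1\hookrightarrow F\}}
\title{Smooth representations and Puiseux series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} We give a short proof of the acyclicity theorem of Jannsen
and Rovinsky. It concerns the automorphism group of a universal domain over
an algebraically closed field of characteristic zero, and says that homotopy
invariant representations, as well as the modules defined by presheaves on
smooth varieties, have no higher cohomology. We compute the cohomology by
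iterating an endofunctor of the category of fields. No Grothendieck topology
is needed, and the presheaves may have torsion.
\end{abstract}

\maketitle

An invariant of algebraic varieties, evaluated at a universal domain, is
usually a smooth module over the automorphism group of that domain. Jannsen
and Rovinsky \cite{JR} discovered that two large classes of such modules are
acyclic. For the first class we reduce this to averaging over finite orbits.
For the second we reduce it to the Newton--Puiseux theorem and the
Nullstellensatz.

\subsection{Notations and conventions} Fix a field $k$ of characteristic
zero. Fields, commutative algebras and their homomorphisms are understood to
be over $k$. A field is {\sl big} if it is algebraically closed and has
infinite transcendence degree over $k$. Fix a big field $F$ of countable
transcendence degree, and write $G_{F|L}={\rm Aut}(F|L)$ and $G=G_{F|k}$.
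For a field $L$ of finite type, the set $\emb{L}$ of its embeddings into $F$
is non-empty, and $G$ acts on it transitively.

A $G$-set (group, module) is {\sl smooth} if each of its elements is fixed by
$G_{F|L}$ for some $L\subset F$ of finite type. By $H^q(G,-)$ we mean the
derived functors of $W\mapsto W^G$ on the Grothendieck category of smooth
$G$-modules. Let $\Sm_G$ be the subcategory of $\Q$-vector spaces. Its
injective objects remain injective as smooth modules, because $-\otimes\Q$ is
exact, so both categories give the same cohomology. An object $W$ of $\Sm_G$
is {\sl homotopy invariant}, written $W\in\cI_G$, if
$W^{G_{F|L}}=W^{G_{F|L'}}$ whenever $L\subseteq L'\subseteq F$ and $L'|L$ is
purely transcendental.

For a smooth $G$-group $W$, the pointed set $H^1(G,W)$ classifies
{\sl torsors}: non-empty smooth $G$-sets with a compatible simply transitive
right action of $W$. A torsor is trivial if it has a $G$-fixed point.

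For a presheaf $\cF$ on smooth $k$-varieties and a field $L$ set
$\cF(L)=\varinjlim\cF({\rm Spec}\,R)$, where $R$ runs over the finitely
generated smooth subalgebras of $L$. By generic smoothness, $L$ is their
directed union. A functor on fields, or on algebras, is {\sl continuous} if it
takes directed unions to direct limits.

\subsection{Context and results} We prove the following.

\begin{main} \begin{enumerate}
\item If $W\in\cI_G$ then $H^{>0}(G,W)=0$.
\item If $\cF$ is a presheaf of commutative groups on the category of smooth
$k$-varieties then
$$H^q(G,\cF(F))\cong H^q(G_{\overline k|k},\cF(\overline k))
\quad\mbox{for all $q\ge 0$.}$$
In particular, $H^{>0}(G,\cF(F))=0$ if $k$ is algebraically closed, or if
$\cF(F)$ is a $\Q$-vector space.
\item If $k$ is algebraically closed then $H^1(G,\cF(F))=\{\ast\}$ for any
presheaf of groups $\cF$ on the same category.
\end{enumerate} \end{main}

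The vanishing statements are the acyclicity theorem
\cite[Corollary 3.8]{JR}, with the presheaves taken as in the introduction of
that paper. They cover all the examples listed there. The formal hypothesis of
that corollary is weaker: it asks only for pull-backs along smooth morphisms
and for certain retractions $\cF(X\times Y)\to\cF(Y)$. {\it Under that
hypothesis the vanishing is false}, as we show in Appendix \ref{retractions}.
It does hold when $\cF$ is moreover a sheaf (of $\Q$-vector spaces, if $q>1$).
This is the case to which the argument of \cite{JR} applies as written, and we
recover it in the same appendix.

The proof in \cite{JR}, which is the only one we know of, has three stages.
First, smooth $G$-sets are identified with sheaves in the dominant topology,
by means of a generation theorem for subgroups of $G$
\cite[Proposition 2.14]{R1}. Then sheaf cohomology with rational coefficients
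is compared with \v{C}ech cohomology. Finally the \v{C}ech complexes of all
varieties are shown to be exact. For $\cI_G$ this requires the left adjoint of
$\cI_G\hookrightarrow\Sm_G$, the projective generators of $\cI_G$ and a general
position argument. The vanishing of $H^1$ for differential forms had been
obtained earlier in \cite[\S3]{R2}.

Here the first two stages are replaced by one observation
(\S\ref{shifts}): an injective module is a direct summand of its `shift', and
the splitting is a contracting homotopy. We are then free to choose the shift.
If it adjoins indeterminates, the complex attached to $W\in\cI_G$ is constant
(\S\ref{invariant}). If it passes to Puiseux series, all the fields involved
are algebraically closed, so torsion does no harm, and cocycles can be
specialized coefficient by coefficient (\S\ref{puiseux}).

Several ingredients are borrowed. The idea of contracting a complex with a
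rational point is that of \cite{JR}. The two exactness statements that we
reprove in \S\S\ref{shifts}--\ref{invariant} go back to
\cite[Lemma 5.7]{R1}, and a reduction to affine spaces in degree zero occurs
in \cite[Proposition 1.7]{R3}. Shifts are modelled on those of FI-modules
\cite{CEFN}; see \cite{DLLX} for the general relation between functors and
smooth representations. The complex itself is Godement's standard
construction. Lemma \ref{eisenstein} is a form of Eisenstein's theorem
\cite{Ei}, surveyed in \cite{Ro}. The use of the Nullstellensatz in Lemma
\ref{specialization} is familiar from $K$-theory, cf. \cite{Su}.

\section{Shifts and cohomology} \label{shifts}
A smooth $G$-set $W$ can be evaluated at any field $L$:
$$W(L):=\varinjlim_{L_0}{\rm Maps}_G(\emb{L_0},W),$$
where $L_0$ runs over the subfields of $L$ of finite type. This is covariant
in $L$, and as a functor of $W$ it commutes with finite limits.

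\begin{lemma} \label{evaluation} Let $W$ be a smooth $G$-set and $M$ be a
continuous functor from fields to sets. \begin{enumerate}
\item The functor $W(-)$ is continuous and takes all field embeddings to
injections. One has $W(L)=W^{G_{F|L}}$ for $L\subset F$ of finite type. Hence
$W(k)=W^G$ and $W(F)=W$.
\item The $G$-set $M(F)$ is smooth, and any $G$-map $r:M(F)\to W$ extends
uniquely to a natural transformation $M\to W(-)$. If $M$ and $W$ carry group
structures and $r$ respects them, so does the extension.
\item Let $L$ be big. Then $V\mapsto V(L)$ is exact on smooth $G$-modules,
and the map $M(L)\to W(L)$ of {\rm (2)} is bijective if $r$ is.
\end{enumerate} \end{lemma}
{\it Proof.} (1) Continuity is built into the definition. The rest follows
from transitivity: the restriction maps $\emb{L_1}\to\emb{L_0}$ are
surjective, and $\emb{L}=G/G_{F|L}$.

(2) Each element of $M(F)$ comes from a subfield $L$ of finite type, so it is
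fixed by $G_{F|L}$. For any $L$ of finite type, naturality forces the image of
$m\in M(L)$ to be the map $\sigma\mapsto r(M(\sigma)m)$. This formula is
natural in $L$, and it extends to all fields by continuity.

(3) Both claims are clear for $L\cong F$, and a big field is a directed union
of subfields isomorphic to $F$. \qed

\vspace{4mm}

Let $P$ be an endofunctor of a category and $\eta:{\rm id}\to P$ be a natural
transformation. For an object $A$ and $0\le i\le n$ set
$$\partial_i=P^i(\eta_{P^{n-i}A}):P^nA\longrightarrow P^{n+1}A.$$
Thus $\partial_0=\eta$, and $\partial_i=P(\partial_{i-1})$ for $i>0$.
Naturality of $\eta$ gives $\partial_j\partial_i=\partial_i\partial_{j-1}$ for
$i<j$. We keep the name $\partial_i$ after applying a functor. Then any functor
$M$ with values in commutative groups gives a complex, functorial in $A$:
$$C_M(A):\qquad 0\to M(A)\stackrel{d}{\to}M(PA)\stackrel{d}{\to}M(P^2A)
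\to\cdots,\qquad d=\sum_i(-1)^i\partial_i.$$
A {\sl shift} is such a pair $(P,\eta)$ on the category of fields, with $P$
continuous.

\begin{proposition} \label{complex} Let $P$ be a shift, $L$ be a field and $W$
be a smooth $G$-module. \begin{enumerate}
\item If $W$ is injective then $C_W(L)$ is exact. For any $W$ the sequence
$0\to W(L)\to W(PL)\to W(P^2L)$ is exact.
\item Let $W\to I^{\bullet}$ be an injective resolution which remains exact
when evaluated at $P^nL$ for each $n\ge 1$. Then $I^{\bullet}(L)$ has the same
cohomology as the complex $W(PL)\to W(P^2L)\to\cdots$ placed in degrees
$0,1,\dots$. For $L=k$ this cohomology is $H^{\ast}(G,W)$.
\end{enumerate} \end{proposition}
{\it Proof.} (1) The functor $W\circ P$ is continuous, so by Lemma
\ref{evaluation} the map $\eta:W=W(F)\to W(PF)$ is an embedding of smooth
$G$-modules. If $W$ is injective, it has a left inverse. By Lemma
\ref{evaluation}(2), this extends to a natural transformation
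$\rho:W\circ P\to W(-)$ with $\rho\eta={\rm id}$. By naturality,
\begin{equation} \label{homotopy}
\rho\partial_0={\rm id},\qquad \rho\partial_i=\partial_{i-1}\rho
\quad\mbox{for $i>0$.}\end{equation}
Hence $\rho d+d\rho={\rm id}$. The second claim follows, since $W(L)$ and the
kernel of $W(PL)\to W(P^2L)$ are left exact in $W$ and agree on injectives.

(2) Consider the double complex $I^q(P^{p+1}L)$, where $p,q\ge 0$. Its rows
resolve the groups $I^q(L)$ by (1). Its columns resolve the groups
$W(P^{p+1}L)$ by assumption. \qed

\section{Homotopy invariant representations} \label{invariant}
{\it Proof of part} (1) {\it of the Theorem.} Take the shift
$PL=L(t_1,t_2,\dots)$, where the $t_i$ are indeterminates. Let $x_1,x_2,\dots$
be a transcendence basis of $F$ and set $U_m=G_{F|k(x_1,\dots,x_m)}$. For
$n\ge 1$ the field $P^nk$ is isomorphic to $k(x_1,x_2,\dots)$, so evaluation
at $P^nk$ is isomorphic to the functor $V\mapsto\bigcup_mV^{U_m}$.

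This functor is exact on $\Sm_G$. Indeed, let $V\to V'$ be surjective, let
$v'\in V'$ be fixed by $U_m$, and choose a lifting $v\in V$. It is fixed by
$G_{F|L}$ for some $L$ of finite type. Increase $m$ so that the elements of $L$
are algebraic over $k(x_1,\dots,x_m)$. Then the $U_m$-orbit of $v$ is finite,
and its average is a $U_m$-invariant lifting of $v'$.

Thus Proposition \ref{complex}(2) applies to injective resolutions in $\Sm_G$.
If $W\in\cI_G$ then $W^{U_m}=W^G$ for all $m$, so all the maps
$W(k)\to W(P^nk)$ are bijective. Under these identifications each $\partial_i$
is the identity. Therefore $H^{\ast}(G,W)$ is the cohomology of
$$W^G\stackrel{0}{\longrightarrow}W^G\stackrel{\rm id}{\longrightarrow}W^G
\stackrel{0}{\longrightarrow}W^G\stackrel{\rm id}{\longrightarrow}\cdots,$$
which vanishes in positive degrees. \qed

\section{Puiseux series and presheaves} \label{puiseux}
From now on, for an algebra $A$ we set
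$$PA=\bigcup_B\bigcup_{e\ge 1}B((t^{1/e})),$$
where $B$ runs over the {\sl finitely generated} subalgebras of $A$.
Homomorphisms act on the coefficients, and $\eta$ is the inclusion of the
constant series. The restriction on $B$ makes $P$ preserve directed unions.
If $A$ is a field then so is $PA$, since to invert a series it suffices to
adjoin to $B$ the inverse of its lowest coefficient. So $P$ restricts to a
shift.

\begin{lemma} \label{eisenstein} If $K$ is an algebraically closed field then
$PK$ is big. \end{lemma}
{\it Proof.} The transcendence degree is infinite, as $PK$ contains
$k\otimes_{\Q}\Q((t))$ and $\Q((t))$ is uncountable. By the Newton--Puiseux
theorem \cite[Ch. IV, Proposition 8]{Se}, the field $\bigcup_eK((t^{1/e}))$ is
algebraically closed. It remains to show that an element $y$ of this field
which is algebraic over $PK$ belongs to $PK$.

Such $y$ is a simple root of a polynomial $f$ over $PK$. After replacing $t$ by
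a root of $t$ and rescaling $y$ and $f$ by powers of $t$, we may assume that
$y=\sum_{n\ge 0}y_nt^n$ and that $f$ has coefficients in $B[[t]]$, with $B$
finitely generated. Let $at^m$ be the lowest term of $f'(y)$. For $n>m$,
Taylor's formula at $y$ gives
$$f(y_0+y_1t+\dots+y_{n-1}t^{n-1})\equiv-ay_nt^{m+n}\pmod{t^{m+n+1}}.$$
The left hand side has coefficients in $B[y_0,\dots,y_{n-1}]$. By induction,
all $y_n$ lie in $B[a^{-1},y_0,\dots,y_m]$. \qed

\begin{lemma} \label{specialization} The complex $C_M(K)$ is exact for any
algebraically closed field $K$ and any continuous functor $M$ from algebras to
commutative groups. \end{lemma}
{\it Proof.} Let $c\in M(P^nK)$ be a cocycle. Its image under the map
$C_M(K)\to C_M(PK)$ induced by $K\subset PK$ is $\partial_nc$. Since $dc=0$,
$$\partial_nc=\pm\sum_{i<n}(-1)^i\partial_ic.$$
The sum is zero if $n=0$. Otherwise it is the differential in $C_M(PK)$ of $c$
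itself, viewed as an element of $M(P^{n-1}(PK))$. So $c$ becomes a coboundary
in $C_M(PK)$. By continuity, it becomes one in $C_M(B)$ for some finitely
generated $K$-subalgebra $B\subset PK$. By the Nullstellensatz, the inclusion
$K\subseteq B$ has a left inverse. Hence $c$ is a coboundary in $C_M(K)$. \qed

\vspace{4mm}

We extend a presheaf $\cF$ to all algebras in the usual way:
$\cF(A)={\rm colim}\,\cF({\rm Spec}\,R)$, over the category of homomorphisms
$R\to A$ with $R$ smooth and finitely generated. The colimit is taken in
commutative groups for part (2), and in groups for part (3). This functor is
continuous, since each $R$ is finitely generated. Its values on fields are
unchanged, since the smooth subalgebras of a field are cofinal in the index
category.

\vspace{4mm}

{\it Proof of part} (2) {\it of the Theorem.} Let $K=\overline k$ and
$W=\cF(F)$, and let $I^{\bullet}$ be an injective resolution of $W$. The fields
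$P^nK$ are big for $n\ge 1$. By Lemma \ref{evaluation}(3), evaluation at these
fields is exact and $W(P^nK)=\cF(P^nK)$. Proposition \ref{complex} and Lemma
\ref{specialization} now show that $W(K)=\cF(K)$ and that $I^{\bullet}(K)$ is a
resolution of this group. If $k=K$, this is the claim.

In general, $V(K)=\bigcup V^{G_{F|k'}}$, where $k'|k$ runs over the finite
extensions in $F$. So $V\mapsto V(K)$ is right adjoint to the exact functor of
inflation from discrete $G_{K|k}$-modules, and it preserves injectives. Thus
$I^{\bullet}(K)$ is an injective resolution of the Galois module $\cF(K)$, and
its invariants form the complex $(I^{\bullet})^G$. Finally, if $W$ is a
$\Q$-vector space then so is $W(K)$, and its higher Galois cohomology
vanishes. \qed

\vspace{4mm}

{\it Proof of part} (3) {\it of the Theorem.} Let $T$ be a torsor under
$\cF(F)$. For big $L$ the set $T(L)$ is non-empty, and by Lemma
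\ref{evaluation}(3) the group $\cF(L)$ acts on it simply transitively. Choose
$x\in T(Pk)$ and define $c\in\cF(P^2k)$ by $\partial_0x=\partial_1x\cdot c$. The
relations $\partial_j\partial_i=\partial_i\partial_{j-1}$ give
\begin{equation} \label{cocycle} \partial_1c=\partial_2c\cdot\partial_0c.
\end{equation}
For an algebra $A$ let $c_A$ be the image of $c$ in $\cF(P^2A)$, and consider
the equation $\partial_1b=c_A\cdot\partial_0b$ in the unknown $b\in\cF(PA)$. By
(\ref{cocycle}), it has the solution $b=c$ for $A=Pk$. As in Lemma
\ref{specialization}, it has a solution for some finitely generated
$A\subset Pk$, and hence a solution $b$ for $A=k$. Then
$\partial_0(xb)=\partial_1(xb)$. By Proposition \ref{complex}(1), applied to
the module $\Z[T]$, the element $xb$ is represented by a constant $G$-map
$\emb{L_0}\to T$. Its value is a fixed point of $T$. \qed

\vspace{4mm}

{\sc Examples.} The Theorem applies to the tensor powers of $\Omega^1_{F|k_0}$
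over $F$, and to those of the closed or exact 1-forms over $k_0$, for any
subfield $k_0$ of $k$. It applies to $A(F)$ for an algebraic $k$-group $A$, and
to $A(F)/A(k)$ when $A$ is commutative. For instance, $H^2(G,F^{\times})$ is
the Brauer group of $k$.

The application to cohomological dimension is deduced as in
\cite[Corollary 3.9]{JR}.

\begin{corollary} Let $\cG$ be a presheaf of commutative rings on smooth
$k$-varieties such that $E=\cG(F)$ is a field of characteristic zero, e.g.,
$E=\Q$ or $E=F$. Let $\Sm_G(E)$ be the category of $E$-vector spaces with a
smooth semilinear $G$-action. Then any direct sum of its generators
$E[\emb{L}]$, with $L$ of finite type, is acyclic, and $\Sm_G(E)$ has infinite
cohomological dimension. \end{corollary}
{\it Proof.} Write $L=k(Y)$. The non-dominant morphisms span a subpresheaf of
$X\mapsto\Z[{\rm Hom}(X,Y)]$, and the value of the quotient at $F$ is
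$\Z[\emb{L}]$. Tensoring with $\cG$ and taking direct sums, we get the
acyclicity from part (2) of the Theorem.

The module $E[\emb{k(t)}]$ has no non-zero invariants, so the kernel $W_1$ of
its augmentation onto $E$ has $H^1(G,W_1)\neq 0$. Let $W_{q+1}$ be the kernel of
a surjection from a direct sum of generators onto $W_q$. Then
$H^{q+1}(G,W_{q+1})\cong H^q(G,W_q)\neq 0$. Finally,
$H^q(G,-)={\rm Ext}^q_{\Sm_G(E)}(E,-)$ on $\Sm_G(E)$, because the forgetful
functor is exact and has the exact left adjoint $E\otimes-$. \qed

\appendix
\section{Presheaves with retractions} \label{retractions}
This appendix is not used above. Let $k$ be algebraically closed. The
presheaves of \cite[\S3.1]{JR} are defined on smooth varieties and
{\sl smooth} morphisms, and they are subject to the following condition.
\begin{itemize}
\item[(R)] For all $X$, $Y$ and $u\in X(k)$ there are homomorphisms
$i^u_{X,Y}:\cF(X\times Y)\to\cF(Y)$, left inverse to the pull-backs, which
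commute with the pull-backs induced by the projections $Y\times Z\to Y$.
\end{itemize}
This contracts the complex $\cF(X^{\bullet})$. But a cocycle with values in
$\cF(F)$ may be defined only on an open subset of $X^n$, and (R) gives no way
to restrict it to a fibre.

\begin{proposition} There is a presheaf $\cF$ of $\Q$-vector spaces which
satisfies {\rm (R)} and has $H^1(G,\cF(F))\neq 0$. \end{proposition}
{\it Proof.} For irreducible $X$ let $\cF(X)\subseteq\Q[k(X)\smallsetminus k]$
be spanned by the differences $[f]-[g]$ such that $f$, $1-f$, $g$, $1-g$ and
$f-g$ are units on $X$. For general $X$ take the product over the components.
Smooth morphisms of irreducible varieties are dominant, so $\cF$ is a presheaf
for smooth morphisms.

Let $X$ and $Y$ be irreducible. By a theorem of Rosenlicht \cite{Ros}, every
unit on $X\times Y$ has the form $a\otimes b$, where $a$ and $b$ are units on
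$X$ and $Y$. If neither $a$ nor $b$ is constant, the tensor
$1\otimes 1-a\otimes b$ has rank two, so it is not a unit. Hence, if $h$ and
$1-h$ are both units, $h$ comes from one of the factors. For a generator
$[f]-[g]$ of $\cF(X\times Y)$ this applies to $f$, $g$ and $f/g$, so $f$ and $g$
come from the same factor. Therefore $\cF(X\times Y)=\cF(X)\oplus\cF(Y)$. The
projections onto $\cF(Y)$ satisfy (R); for reducible $X$ one first restricts to
the component containing $u$.

On the other hand, $\cF(F)$ is the kernel of the augmentation
$\Q[F\smallsetminus k]\to\Q$, and $\Q[F\smallsetminus k]^G=0$. So $\Q$ embeds
into $H^1(G,\cF(F))$. \qed

\vspace{4mm}

The difficulty disappears for the presheaves given on irreducible varieties by
$X\mapsto W(k(X))$. These are the dominant sheaves of \cite{JR}, and for them
the contraction used there combines with Proposition \ref{complex}.

\begin{proposition} Let $W$ be a smooth $G$-group such that
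$\cF:X\mapsto W(k(X))$ satisfies {\rm (R)}. Then $H^1(G,W)=\{\ast\}$. If
$W\in\Sm_G$ then $H^{>0}(G,W)=0$. \end{proposition}
{\it Proof.} For irreducible $X$ and $u\in X(k)$ the maps $\rho=i^u_{X,X^n}$
satisfy (\ref{homotopy}), where the $\partial_i$ are the pull-backs along the
projections $X^{n+1}\to X^n$. If $W\in\Sm_G$ then, for the shift of
\S\ref{invariant}, the complex $C_W(k)$ is the direct limit over $m$ of the
contractible complexes $\cF(({\mathbb A}^m)^{\bullet})$. This gives the second
claim.

For a torsor $T$ choose $X$ with $k(X)\subset F$ and a point $x\in T(k(X))$.
Define $c\in\cF(X^2)$ by $\partial_0x=\partial_1x\cdot c$. Applying $\rho$ to
(\ref{cocycle}) gives $\partial_0b=\partial_1b\cdot c$ for $b=\rho c$. Hence
$\partial_0(xb^{-1})=\partial_1(xb^{-1})$. Now Proposition \ref{complex}(1),
for $\Z[T]$ and the shift $L\mapsto{\rm Frac}(F\otimes_kL)$, shows that
$xb^{-1}$ is fixed by $G$. \qed

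\begin{thebibliography}{CEFN}
\bibitem[CEFN]{CEFN} T.Church, J.S.Ellenberg, B.Farb, R.Nagpal,
{\it FI-modules over Noetherian rings,} Geom. Topol. {\bf 18} (2014),
2951--2984, {\tt arXiv:1210.1854}.
\bibitem[DLLX]{DLLX} Z.Di, L.Li, L.Liang, F.Xu, {\it Sheaves of modules on
atomic sites and discrete representations of topological groups,}
{\tt arXiv:2108.13600}.
\bibitem[Ei]{Ei} G.Eisenstein, {\it \"Uber eine allgemeine Eigenschaft der
Reihen-Entwicklungen aller algebraischen Funktionen,} Bericht K\"onigl. Preuss.
Akad. Wiss. Berlin (1852), 441--443.
\bibitem[JR]{JR} U.Jannsen, M.Rovinsky, {\it Smooth representations and
sheaves,} Moscow Math. J. {\bf 10} (2010), no. 1, 189--214. Statements and
their numbers are quoted from {\tt arXiv:0707.3914}.
\bibitem[Ro]{Ro} G.Rond, {\it About Eisenstein's theorem,} preprint.
\bibitem[Ros]{Ros} M.Rosenlicht, {\it Toroidal algebraic groups,} Proc. Amer.
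Math. Soc. {\bf 12} (1961), 984--988.
\bibitem[R1]{R1} M.Rovinsky, {\it Motives and admissible representations of
automorphism groups of fields,} Math. Z. {\bf 249} (2005), 163--221,
{\tt math.RT/0101170}.
\bibitem[R2]{R2} M.Rovinsky, {\it Admissible semi-linear representations,}
J. reine angew. Math. {\bf 604} (2007), 159--186, {\tt math.RT/0506043}.
\bibitem[R3]{R3} M.Rovinsky, {\it Stable birational invariants with Galois
descent and differential forms,} Moscow Math. J. {\bf 15} (2015), no. 4,
777--803, {\tt arXiv:1006.5348}.
\bibitem[Se]{Se} J.-P.Serre, {\bf Local fields.} Graduate Texts in Math. 67,
Springer-Verlag, 1979.
\bibitem[Su]{Su} A.Suslin, {\it On the $K$-theory of algebraically closed
fields,} Invent. Math. {\bf 73} (1983), 241--245.
\end{thebibliography}
\end{document}
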